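\documentclass[11pt, leqno]{amsart}
\usepackage{amsthm, amsmath, amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\X}{{\mathfrak X}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\E}{{\mathcal E}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\af}{{\mathfrak a}}
\newcommand{\bfr}{{\mathfrak b}}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{The boundary of the analytic Emerton--Gee stack}
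\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Emerton, Gee and Hellmann conjectured that the moduli stack of $(\varphi,\Gamma)$-modules over the Robba ring is a rigid analytic Artin stack over $\Q_p$ which is a normal local complete intersection of the expected dimension \cite[Conj.~5.1.19]{EGH}. Mikami has recently proved this \cite{Mi}. However, the families that occur in arithmetic do not stay in characteristic zero. Eigenvarieties extend over the boundary of weight space, where they acquire points of characteristic $p$ \cite{AIP}, \cite{JN1}, and Bellovin has attached $(\varphi,\Gamma)$-modules to these extended families \cite{Be1}, \cite{Be2}. The problem we solve in this paper is to construct the moduli stack across this boundary and to determine its local structure there.

Let $p$ be an odd prime and $K$ an extension of $\Q_p$ of finite degree $n$. We work with {\it pseudorigid spaces} over $\Z_p$. This class contains the rigid spaces over $\Q_p$, the rigid spaces over $\F_p((u))$, and spaces of mixed characteristic which join the two. For such a space $S$, let $\X_d(S)$ be the groupoid of $(\varphi,\Gamma_K)$-modules of rank $d$ over the Robba ring of $S$. The fiber of $\X_d$ over $\Q_p$ is the stack of \cite{EGH}. We call the fiber $\X_{d,\F_p}$ over $\F_p$ the {\it boundary}.

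\begin{thm}\label{main}
(i) The stack $\X_d$ is an Artin stack on pseudorigid spaces. More precisely, its diagonal is representable, and every morphism to $\X_d$ from a pseudoaffinoid space is a closed immersion into a pseudorigid space $U$, followed by a smooth morphism $U\to\X_d$.

\smallskip
\noindent (ii) The stack $\X_d$ is a local complete intersection and is flat over $\Z_p$, of pure relative dimension $nd^2$.

\smallskip
\noindent (iii) If $K$ contains no primitive $p$-th root of unity, then $\X_d$ and its boundary are normal.
\end{thm}

At points of characteristic zero, (ii) and (iii) are Mikami's theorem, which we quote. We prove (i) in general, and (ii) and (iii) along the boundary. The hypothesis in (iii) is already needed for $d=1$. We assume $p$ odd because \cite{Be2} does. Flatness has the following concrete consequence.

\begin{cor}\label{lift}
Every $(\varphi,\Gamma_K)$-module $D$ over the Robba ring of a local field $L$ of characteristic $p$ lifts to characteristic zero. That is, there are a pseudoaffinoid domain $R$ in which $p\neq0$, a surjection $R\to L$, and a $(\varphi,\Gamma_K)$-module over $R$ which specializes to $D$.
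\end{cor}

For Galois representations, the corresponding statements are theorems of Emerton and Gee \cite{EG} and of B\"ockle, Iyengar and Pa\v{s}k\=unas \cite{BIP}. They concern \'etale objects. Here the slopes are arbitrary, and they vary in families.

Our charts are obtained by Kuranishi's method \cite{Ku}: the equation $\varphi\gamma=\gamma\varphi$ is solved by successive approximation, up to finitely many conditions, on a slice for the change of basis. Successive approximation was used to reduce a quotient by $\varphi$-conjugation to finite type by Pappas and Rapoport \cite[\S2]{PR}, for Breuil--Kisin modules. Over $\Q_p$, charts near classical points were announced by Hellmann, Hernandez and Schraen, cf.\ \cite[\S5.1]{EGH}. The closest construction to ours is Mikami's, who obtains convergent versal deformations from the Herr complex and then applies an Artin criterion over the base field. He also reports an independent construction of convergent versal deformations by R.~Li. We have no base field, and we construct a chart around a whole affinoid family at once.

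To bound the dimension of the boundary we use a feature of characteristic $p$ which is stressed in \cite{Be2}: there is no analogue of $t=\log(1+T)$. As a result, irreducible objects of different slopes admit no non-zero maps, and by duality there are no obstructions between them. Hence the deformation ring of a semisimple object becomes, modulo a regular sequence, a tensor product of Galois deformation rings, to which \cite{BIP} applies. The charts then carry the conclusion from semisimple objects to all objects. Slope filtrations and \cite{BIP} were combined before, for $d=2$ in characteristic zero, in \cite[Thm.~5.1.20]{EGH}.

The paper is arranged as follows. Section \ref{s1} collects what we need about families and their cohomology. The charts are constructed in section \ref{s2}. Section \ref{s3} treats $(\varphi,\Gamma)$-modules over a local field of characteristic $p$, and section \ref{s4} their deformation rings. In section \ref{s5} we deduce the statements above.

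\section{Families over pseudorigid spaces}\label{s1}

\subsection{Pseudorigid spaces}\label{pseudo}
A {\it pseudoaffinoid algebra} is a complete Tate $\Z_p$-algebra $R$ with a noetherian ring of definition which is formally of finite type over $\Z_p$. A pseudorigid space is an adic space which is locally of the form $\Spa R=\Spa(R,R^\circ)$. We use the following facts, cf.\ \cite[App.~A]{JN1}, \cite[\S2]{JN2}, \cite[\S4]{Lo}. Pseudoaffinoid algebras are strongly noetherian, excellent and Jacobson. Their residue fields at maximal ideals are local fields, and maximal ideals pull back to maximal ideals. If $u\in R$ is a topologically nilpotent unit and $m$ is large, then $R$ is a quotient of a Tate algebra over
$$
\O_m=\Z_p[[u]]\langle p^m/u\rangle[1/u].
$$
The ring $\O_m$ is regular and flat over $\Z_p$.

The union $\DD$ of the spaces $\Spa\O_m$ represents the functor of topologically nilpotent units. We write $\A^1$ for the functor $S\mapsto\O(S)$. Products are taken over $\Z_p$. For example, $\DD\times S$ is the punctured open unit disc over $S$. It follows that a product of two pseudorigid spaces is pseudorigid and locally of finite type over each factor. In particular, for a local field $L$, the space $S_L=S\times\Spa L$ is a rigid space over $L$.

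By a {\it small extension} we mean a surjection $B\to B_0$ of local Artinian pseudoaffinoid algebras whose kernel is killed by the maximal ideal. A morphism locally of finite type is smooth if it has the lifting property for small extensions. Indeed, write it locally as $R\to A/\bfr$ with $A=R\langle z_1,\dots,z_a\rangle$, and let $\mm\supset\bfr$ be a maximal ideal. The lifting property for the maps $A/(\bfr^2+\mm^k)\to A/(\bfr+\mm^k)$ and the Artin--Rees lemma show that $\bfr/\bfr^2\to\bigoplus (A/\bfr)\,dz_i$ is split injective at $\mm$, exactly as in \cite[Tag 02HT]{St} or \cite[\S1]{Mi}.

\subsection{The Robba ring}
Since $p$ is odd, we can write
$$
\Gamma=\Gamma_K={\rm Gal}(K(\mu_{p^\infty})/K)=\Delta\times\Gamma',\qquad \Gamma'=\gamma^{\Z_p},\quad p\nmid|\Delta| .
$$
Let $W$ be the ring of integers of the maximal unramified extension of $\Q_p$ in $K(\mu_{p^\infty})$, and let $\pi$ be a lift of a uniformizer of the field of norms $E_K$, as in \cite[\S2.1]{Be2}. Let $R$ be a pseudoaffinoid $\O_m$-algebra. For integers $0<r\le s$, denote by $\Lambda_R^{[r,s]}$ the ring of functions on the annulus
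$$
|\pi|^s\le|u|\le|\pi|^r
$$
over $R\otimes_{\Z_p}W$. These are the rings of loc.\ cit., indexed differently. For $r$ large in terms of $K$ and $m$, they carry a continuous $R$-linear action of $\Gamma$ and a Frobenius $\varphi:\Lambda_R^{[r,s]}\to\Lambda_R^{[pr,ps]}$. The monomials $\pi^i$, scaled by suitable powers of $u$ and multiplied by a basis of $W$, identify $\Lambda_R^{[r,s]}$ with the Banach module $c_0(R)$ of null sequences. This is compatible with base change. The Robba ring is $\RR_{R,K}=\varinjlim_r\varprojlim_s\Lambda_R^{[r,s]}$. It does not depend on $u$.

A $(\varphi,\Gamma)$-module over $[r,\infty)$ is a vector bundle $D$ on the union of the annuli $[r,s]$, with an isomorphism $\varphi^*D\simeq D|_{[pr,\infty)}$ and a commuting continuous semilinear action of $\Gamma$. The direct limit of these categories over $r$ is the category of {\it $(\varphi,\Gamma)$-modules over $R$}. Those of rank $d$ form $\X_d(\Spa R)$. By \'etale descent for vector bundles, this defines a stack for the \'etale topology.

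Throughout the paper we put
$$
I=[r,pr],\qquad J=[pr,pr].
$$
Both restriction and $\varphi$ map $\Lambda^I_R$ to $\Lambda^J_R$. A $(\varphi,\Gamma)$-module over $I$ is a finite projective $\Lambda^I_R$-module $M$, with a $\varphi$-semilinear map $\Phi:M\to M_J$ whose linearization is bijective, and a commuting continuous semilinear action of $\Gamma$. Its Herr complex is
$$
C_I(M)=\bigl[\,M^\Delta\xrightarrow{(\Phi-1,\ \gamma-1)}M_J^\Delta\oplus M^\Delta\xrightarrow{(\gamma-1)\oplus(1-\Phi)}M_J^\Delta\,\bigr],
$$
with cohomology $H^i_I(M)$. The same formula over the Robba ring defines $C(D)$ and $H^i(D)$. Over a field we write $h^i$ for the dimension of $H^i$.

\begin{thm}[Bellovin \cite{Be2}]\label{bell}
a) For $s\ge pr$, restriction from $[r,\infty)$ to $[r,s]$ is an equivalence on $(\varphi,\Gamma)$-modules and a quasi-isomorphism on Herr complexes. In particular, a module $D$ over $I$ defines a module over $R$, and there is a natural morphism $C_I(D)\to C(D)$ in the derived category.

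b) For a $(\varphi,\Gamma)$-module $D$ over $R$, this morphism is an isomorphism for all large $r$. The complex $C(D)$ is perfect, of amplitude in $[0,2]$.

c) If $R$ is a field, then $h^0(D)-h^1(D)+h^2(D)=-n\cdot{\rm rank}\,D$, and $H^2(D)$ is dual to $H^0(D^\vee(1))$.
\end{thm}

For $\Q_p$-affinoid algebras see also \cite{KPX}. The convention $p\notin R^\times$ of \cite{Be2} is harmless, since $R$ is a factor of $R\times\F_p((u))$.

Call a Banach $R$-module {\it admissible} if it is a direct summand of $c_0(R)$. An admissible module is flat. By the open mapping theorem, a continuous surjection from a Banach module onto it has a continuous linear section.

\begin{prop}\label{diag}
The complex $C(D)$ commutes with derived base change along every homomorphism $R\to R'$ of pseudoaffinoid algebras. The diagonal of $\X_d$ is representable by pseudorigid spaces and is locally of finite type.
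\end{prop}

\begin{proof}
Take $r$ large enough for both $D$ and $D_{R'}$. Choose a quasi-isomorphism $P^\bullet\to C_I(D)$ from a complex of finite projective modules in degrees $0,1,2$. Its cone is a bounded acyclic complex of admissible modules, hence has a continuous contraction. The contraction survives completed base change, and this proves the first claim.

It follows that $R'\mapsto H^0(D_{R'})$ is represented by the kernel of the map of vector bundles $P^0\to P^1$. Thus $\underline{\Hom}(D_1,D_2)$ is representable. The functor of isomorphisms is the closed subspace of $\underline{\Hom}(D_1,D_2)\times_{\Spa R}\underline{\Hom}(D_2,D_1)$ on which the two maps are inverse to each other.
\end{proof}

\subsection{The commutation equation}\label{equation}
We first restate the continuity of the $\Gamma$-action.

\begin{lemma}\label{cont}
Let $G$ be a $\gamma$-semilinear bijection of a finite projective $\Lambda_R^I$-module $M$. The following are equivalent.

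1) $G$ extends to a continuous semilinear action of $\Gamma'$.

2) $G^{p^k}\to1$ in the operator norm.

3) $G^{p^k}-1$ is topologically nilpotent for some $k$.
\end{lemma}

\begin{proof}
For large $k$ the element $\gamma^{p^k}$ fixes $W$, and $\gamma^{p^k}(\pi)/\pi\to1$. Hence $\gamma^{p^k}(\pi^i)/\pi^i\to1$ uniformly in $i\in\Z$, and $\gamma^{p^k}\to1$ in the operator norm on $\Lambda_R^I$. Since $M$ is finitely generated, 1) implies 2). Clearly 2) implies 1) and 3). Finally, 3) implies 2) because $(1+X)^{p^l}-1$ lies in the ideal $(p,X)^{l+1}$ of $\Z[X]$, and $p$ is topologically nilpotent.
\end{proof}

A finite projective $\Lambda_R^I$-module $M$ with a semilinear $\Delta$-action is the same as a finite projective module over the twisted group ring $\Lambda_R^I[\Delta]$. Given $M$, consider the following admissible modules of $\Delta$-equivariant maps:
\begin{align*}
C^0&=\{\text{linear maps }M\to M\},\\
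C^1&=\{\varphi\text{-semilinear maps }M\to M_J\}\oplus\{\gamma\text{-semilinear maps }M\to M\},\\
C^2&=\{\varphi\gamma\text{-semilinear maps }M\to M_J\}.
\end{align*}
For $\theta=(\Phi,G)\in C^1$ put $\mu(\theta)=G\Phi-\Phi G\in C^2$. Define linear maps $d^0_\theta:C^0\to C^1$ and $d^1_\theta:C^1\to C^2$ by
\begin{equation}\label{quad}
d^0_\theta\alpha=(\alpha\Phi-\Phi\alpha,\ \alpha G-G\alpha),\qquad
\mu(\theta+\xi)=\mu(\theta)+d^1_\theta\xi+\mu(\xi).
\end{equation}
The pair $D=(M,\theta)$ is a $(\varphi,\Gamma)$-module over $I$ exactly when $\mu(\theta)=0$, the linearizations of $\Phi$ and $G$ are bijective, and $G$ satisfies the conditions of Lemma \ref{cont}. In this case, writing elements of $C^1$ as $(\beta\Phi,\beta'G)$ identifies $(C^\bullet,d_\theta)$ with $C_I(\ad D)$, up to signs.

\subsection{}\label{obs}
Let $B\to B_0$ be a small extension with kernel $\af$ and residue field $L$. Let $D_0=(M_0,\theta_0)$ be a $(\varphi,\Gamma)$-module over $I$ with coefficients in $B_0$, and let $\bar D$ be its reduction to $L$. The module $M_0$ lifts to $B$, uniquely up to isomorphism. Every lift $\theta$ of $\theta_0$ has bijective linearizations and satisfies condition 3) of Lemma \ref{cont}. By (\ref{quad}), the class of $\mu(\theta)$ in $\af\otimes_LH^2_I(\ad\bar D)$ is the obstruction to lifting $D_0$. When it vanishes, $\af\otimes_LH^1_I(\ad\bar D)$ acts simply transitively on the isomorphism classes of lifts.

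This description holds on any interval $[r,s]$ with $s\ge pr$, and is compatible with restriction and with direct sums. Passing to the limit, the lifts of a $(\varphi,\Gamma)$-module over $B_0$ are governed in the same way by $H^2(\ad\bar D)$ and $H^1(\ad\bar D)$.

\section{Charts}\label{s2}

\begin{thm}\label{chart}
Let $D$ be a $(\varphi,\Gamma)$-module of rank $d$ over a pseudoaffinoid algebra $R$. There are an affinoid open subspace $Y\subset\DD\times\A^{\nu-1}$, a map $g=(g_1,\dots,g_c):Y\to\A^c$, a Zariski open subspace $U$ of $g^{-1}(0)$, and a $(\varphi,\Gamma)$-module over $U$, with the following properties.

a) $D$ is the pullback of this module along a closed immersion $\Spa R\to U$.

b) The morphism $U\to\X_d$ is smooth.

c) For every local field $L$ and every $x\in U(L)$, the differential at $x$ of $g:Y_L\to\A^c_L$ has rank $c-h^2(\ad D_x)$.
\end{thm}

Together with Proposition \ref{diag}, this proves Theorem \ref{main} (i). The proof occupies the rest of this section.

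\subsection{Linear data}
Make $R$ an $\O_m$-algebra topologically of finite type. Choose $r$ so large that $D$ is given by a pair $(M_R,\theta_R)$ over $I$, and that $C_I(\ad D)$ computes $H^\bullet(\ad D)$.

Since $H^2$ is finitely generated, there is a map $\iota:R^c\to C^2$ which is surjective onto $H^2$. For any $\theta\in C^1$ put
$$
\partial_\theta=d^1_\theta\oplus\iota:\ C^1\oplus R^c\longrightarrow C^2 .
$$
Then $\partial_{\theta_R}$ is surjective. Choose a continuous section $\sigma$. The quotient of $\ker\partial_{\theta_R}$ by the image of $d^0_{\theta_R}$ is an extension of a submodule of $R^c$ by $H^1$, so it is finitely generated. Choose $j:R^b\to\ker\partial_{\theta_R}$ which is surjective onto this quotient, and put
$$
\Sigma_\theta=d^0_\theta\oplus j\oplus\sigma:\ C^0\oplus R^b\oplus C^2\longrightarrow C^1\oplus R^c .
$$
Then $\Sigma_{\theta_R}$ is surjective. Choose a continuous section $\tau$.

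\subsection{Lifting to a tube}\label{tube}
Write $R=P/(f_1,\dots,f_l)$, where $\Spa P$ is an affinoid open subspace of $\Spa\O_m\times\A^a$. Fix a ring of definition $P_0$ containing $u$ and, after scaling, the $f_i$. Take new variables $\eta=(\eta_1,\dots,\eta_b)$ and set
$$
P_N=P\langle f/u^N\rangle,\qquad Q_N=P_N\langle\eta/u^N\rangle .
$$
Both rings map onto $R$, by sending $f$ and $\eta$ to zero. Give them the rings of definition topologically generated over $P_0$ by the displayed fractions. On each ring use the norm for which $\|x\|\le2^{-k}$ means that $u^{-k}x$ lies in the ring of definition. We use three elementary facts about admissible $P$-modules.

\begin{itemize}
\item[(A)] Elements and continuous linear maps over $R$ lift to $P$, with norm increased by at most a constant factor.
\item[(B)] The norm over $P_N$ or $Q_N$ of an element, or of a continuous linear or bilinear map, defined over $P$ is at most a constant times its norm over $P$. The constant is independent of $N$.
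\item[(C)] If an element or a linear map defined over $P$ vanishes over $R$, its norm over $P_N$ or $Q_N$ is $O(2^{-N})$.
\end{itemize}
It is enough to check these for $c_0(P)$, coordinate by coordinate. Then (A) and (B) are clear. For (C), the open mapping theorem lets us write any $x\in(f_1,\dots,f_l)$ as $\sum f_ix_i$ with $\|x_i\|=O(\|x\|)$, and $\|f_i\|\le2^{-N}$ in $P_N$.

The module $M_R$ is the image of an idempotent matrix over $\Lambda^I_R[\Delta]$. Lift it to a matrix $e$ over $\Lambda_P^I[\Delta]$. Over $P_N$ the norm of $e$ is bounded and that of $e^2-e$ is $O(2^{-N})$. For large $N$, the usual iteration $e\mapsto3e^2-2e^3$ therefore converges to an idempotent with the same image over $R$. The idempotent which cuts out the locus where the resulting module does not have rank $d$ vanishes over $R$. By (C), it vanishes after enlarging $N$.

Replacing $P$ by such a $P_N$, we may assume that $M_R$ lifts to a module $M$ of rank $d$ over $P$. The modules $C^i$ are now defined over $P$. Using (A), lift $\theta_R$ to an element $\theta_P\in C^1$, and lift $\iota$, $\sigma$, $j$, $\tau$ to $P$, keeping their names.

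\subsection{Solving the equation}
We work over $Q_N$. For $y\in C^2$ define $\xi\in C^1$ and $g\in Q_N^c$ by
\begin{equation}\label{slice}
(\xi,g)=j\eta+\sigma y,
\end{equation}
and put $\theta=\theta_P+\xi$. We want to solve
\begin{equation}\label{MC}
\mu(\theta)+\iota g=0 .
\end{equation}
By (\ref{quad}), this says that $y$ is a fixed point of
$$
\Psi(y)=-\mu(\theta_P)-\partial_{\theta_P}j\eta+(1-\partial_{\theta_P}\sigma)y-\mu(\xi).
$$
Both $\mu(\theta_P)$ and $1-\partial_{\theta_P}\sigma$ vanish over $R$, we have $\|\eta\|\le2^{-N}$, and $\mu$ is quadratic. By (B) and (C), $\|\Psi(0)\|=O(2^{-N})$, and on the ball $\|y\|\le2^{-N/2}$ the map $\Psi$ has Lipschitz constant $O(2^{-N/2})$. For large $N$ the limit $y=\lim_k\Psi^k(0)$ therefore exists and solves (\ref{MC}). It has norm $O(2^{-N})$, and it vanishes over $R$ because every iterate does. From now on $y$, $\xi$, $g$, $\theta$ refer to this solution.

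\begin{lemma}\label{open}
For large $N$ the following hold over $Q_N$.

1) $\partial_\theta\sigma$ is bijective, and $\Sigma_\theta$ has a continuous section.

2) The two components of $\theta=(\Phi,G)$ have bijective linearizations, and $G$ satisfies the conditions of Lemma \ref{cont}.
\end{lemma}

\begin{proof}
The operators $\partial_\theta\sigma$ and $\Sigma_\theta\tau$ are of the form $1+O(2^{-N})$, which gives 1). The same argument applies to the linearizations, after lifting their inverses from $R$ to $P$.

Write $\theta_R=(\Phi_R,G_R)$. By Lemma \ref{cont}, (A) and (B), we can fix $k$ such that $G_R^{p^k}-1$ has a lift $X$ to $P$ of norm at most $1/2$ over every $Q_N$. By (C) and the bound on $\xi$, we have $G^{p^k}-1=X+O(2^{-N})$. For large $N$ this operator has norm less than $1$.
\end{proof}

Fix such an $N$, and put $Q=Q_N$, $Y=\Spa Q$ and $\nu=1+a+b$. By (\ref{MC}) and the lemma, $(M,\theta)$ is a $(\varphi,\Gamma)$-module $\tilde D$ over $I$ with coefficients in $\tilde R=Q/(g_1,\dots,g_c)$. The surjection $Q\to R$ factors through $\tilde R$, and $\tilde D$ specializes to $D$.

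\subsection{The choice of $U$}
We must make sure that the fixed annulus $I$ sees all deformations. Let $\mathcal K$ be the cone of $C_I(\ad\tilde D)\to C(\ad\tilde D)$. The module $H^2_I(\ad\tilde D)$ is finitely generated, because $\partial_\theta$ is surjective. The modules $H^i(\ad\tilde D)$ are finitely generated by Theorem \ref{bell}. Hence $H^1(\mathcal K)$ and $H^2(\mathcal K)$ are finitely generated, and $H^i(\mathcal K)=0$ for $i>2$. Let $Z\subset\Spec\tilde R$ be the union of their supports, and let $U\subset\Spa\tilde R$ be the complement of $Z$.

The formation of $\mathcal K$ commutes with derived base change to local fields, by Proposition \ref{diag} and the flatness of the terms of $C_I$. At a closed point of $\Spec R$ this base change vanishes, by our choice of $r$. Nakayama's lemma, applied first to $H^2(\mathcal K)$ and then to $H^1(\mathcal K)$, shows that $Z$ does not meet $\Spec R$. This proves Theorem \ref{chart} a).

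Off $Z$, the cohomology of $\mathcal K$ lies in degrees $\le0$, and this persists under derived base change. So for every local field $L$ and every $x\in U(L)$,
\begin{equation}\label{compare}
H^1_I(\ad D_x)\twoheadrightarrow H^1(\ad D_x),\qquad H^2_I(\ad D_x)\xrightarrow{\ \sim\ }H^2(\ad D_x).
\end{equation}

\subsection{Smoothness}
By Proposition \ref{diag}, the morphism $U\to\X_d$ is representable and locally of finite type. We check the criterion of \S\ref{pseudo}. Let $B\to B_0$ be a small extension with kernel $\af$, let $x_0\in U(B_0)$, and let $D'$ be a lift of $D_{x_0}$ to $B$. We have to find a point of $U(B)$ which lifts $x_0$ and induces the lift $D'$.

Lift $x_0$ to some $x\in Y(B)$, by lifting its coordinates. By (\ref{compare}) and \S\ref{obs}, $D'$ comes from a lift over $I$. Its underlying module is isomorphic to $M_x$. So we may write $D'=(M_x,\theta')$ with $\theta'\equiv\theta_x$ modulo $\af$. Put
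$$
v=(\theta'-\theta_x,\ -g_x)\in\af C^1\oplus\af^c .
$$
Since $\mu(\theta')=0$ and $\af^2=0$, equations (\ref{quad}) and (\ref{MC}) give $\partial_{\theta_x}v=0$. By Lemma \ref{open} we can write
$$
v=d^0_{\theta_x}\alpha+j\eta'+\sigma y',\qquad \alpha\in\af C^0,\quad\eta'\in\af^b,\quad y'\in\af C^2 .
$$
Replacing $\theta'$ by $(1-\alpha)\theta'(1+\alpha)$ does not change the isomorphism class of the lift, and makes $\alpha=0$.

Let $x'\in Y(B)$ be the point which agrees with $x$ on $P$ and has $\eta_{x'}=\eta_x+\eta'$. It lifts $x_0$. The data $M$, $\theta_P$, $\iota$, $j$, $\sigma$ are defined over $P$, so they are the same at $x$ and at $x'$. By (\ref{slice}),
$$
v':=(\theta_{x'}-\theta_x,\ g_{x'}-g_x)=j\eta'+\sigma(y_{x'}-y_x),
$$
and $\partial_{\theta_x}v'=0$ by (\ref{MC}). Thus $v-v'$ lies in the image of $\sigma$ and in the kernel of $\partial_{\theta_x}$. Since $\partial_{\theta_x}\sigma$ is bijective, $v=v'$. This says that $g_{x'}=0$ and $\theta_{x'}=\theta'$, which proves Theorem \ref{chart} b).

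\subsection{The rank of the equations}
Let $x\in U(L)$. By (\ref{compare}) and the surjectivity of $\partial_{\theta_x}$, the map $\iota$ induces a surjection $L^c\to H^2(\ad D_x)$. We show that its kernel is the image of $dg$.

A tangent vector $w$ of $Y_L$ at $x$ gives a lift of $(M_x,\theta_x)$ to $L[\epsilon]$ with $\mu=-\epsilon\,\iota(dg(w))$. The class of this element is the obstruction to lifting $D_x$ to $L[\epsilon]$, which is zero.

Conversely, suppose that $\lambda\in L^c$ maps to zero. Then $(\xi,\lambda)\in\ker\partial_{\theta_x}$ for some $\xi$. After changing $\xi$ by a coboundary, we have $(\xi,\lambda)=j\eta'+\sigma y'$. Differentiating (\ref{slice}) and (\ref{MC}) in the direction $\eta'$ gives an element $j\eta'+\sigma y''$ of $\ker\partial_{\theta_x}$ with second component $dg(\eta')$. As before $y'=y''$, so $\lambda=dg(\eta')$. This completes the proof of Theorem \ref{chart}. \qed

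\section{Coefficients of characteristic $p$}\label{s3}

\subsection{}
In this section and the next, $L$ is a local field of characteristic $p$. Let $\RR$ be the Robba ring over $L$ in the variable $T$, with $\varphi(T)=T^p$. Let $\RR^{\rm bd}$ be the field of bounded elements and $\E$ its completion. Then
$$
\RR_{L,K}=\RR\otimes_{\F_p((T))}E_K .
$$
This is a finite product of B\'ezout domains, permuted transitively by $\varphi$. Since $E_K$ is separable over $\F_p((T))$, it is an \'etale $\varphi$-module over $\RR$.

We use the following results of Kedlaya \cite[\S\S1.2--1.7]{Ke}, which hold for discretely valued coefficient fields of any characteristic. A $\varphi$-module over $\RR$ is pure if and only if it is semistable. In particular, it has a canonical filtration by saturated submodules with pure quotients of distinct slopes, and an extension of \'etale modules is \'etale. Tensor products of pure modules are pure. On \'etale $\varphi$-modules, base change from $\RR^{\rm bd}$ to $\RR$ is an equivalence, and base change from $\RR^{\rm bd}$ to $\E$ is fully faithful.

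We call a $(\varphi,\Gamma)$-module over $L$ pure, or \'etale, if its underlying $\varphi$-module over $\RR$ is. We call it {\it irreducible} if it is non-zero and has no non-zero proper saturated $(\varphi,\Gamma)$-submodule.

\begin{lemma}\label{irr}
a) An irreducible $(\varphi,\Gamma)$-module is pure.

b) A non-zero morphism between irreducible $(\varphi,\Gamma)$-modules is an isomorphism.

c) If $D_1$ and $D_2$ are irreducible of different slopes, then $H^2(D_1^\vee\otimes D_2)=0$.
\end{lemma}

\begin{proof}
Let $D'\subset D$ be the first step of the slope filtration over $\RR$. It is stable under $\Gamma$, by uniqueness. The module $\RR_{L,K}\otimes_\RR D'$ is pure of the same slope as $D'$, so its map to $D/D'$ is zero. Thus $D'$ is a saturated $(\varphi,\Gamma)$-submodule, which gives a).

Let $f$ be as in b). Its kernel and the saturation of its image are saturated submodules. So $f$ is an injection between modules of the same rank, and we must show that $\det f$ has no zeros. The set of zeros is stable under $\Gamma$ and is finite on each closed annulus. Hence each zero is fixed by an open subgroup of $\Gamma$. Its $T$-coordinate is then an element $x\in\bar L$ with $0<|x|<1$ such that
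$$
(1+x)^{a}=1+x\quad\text{for some } a\in\Z_p^\times,\ a\ne1 .
$$
This is impossible, because in characteristic $p$ the $\Z_p$-module $1+\mm_{\bar L}$ is torsion free.

By Theorem \ref{bell} c), the space in c) is dual to $\Hom(D_2,D_1(1))$. The twist does not change the underlying $\varphi$-module, so this space vanishes by b).
\end{proof}

\subsection{}
The next statement is the analogue in characteristic $p$ of a familiar fact, cf.\ \cite{Be1}, \cite{Be2}. We include the argument.

\begin{prop}\label{etale}
There is an equivalence $D\mapsto V(D)$ between \'etale $(\varphi,\Gamma)$-modules over $L$ and continuous finite-dimensional $L$-representations of $G_K$. It preserves ranks and is exact in both directions.
\end{prop}

\begin{proof}
An \'etale $D$ descends to an \'etale $\varphi$-module $D^\dagger$ over $\RR^{\rm bd}$, and by functoriality so do the actions of $E_K$ and $\Gamma$. The $E_K$-span of an \'etale lattice is again one. Fontaine's equivalence with coefficients in $\O_L$ \cite{De}, applied to $D^\dagger\otimes\E$, gives a continuous representation $V(D)$ of $H_K=\ker(G_K\to\Gamma)$. The action of $\Gamma$ extends it to an action of $G_K$. The functor $V$ is fully faithful by the results quoted above, and it preserves and reflects exactness.

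To see that the action of $G_K$ is continuous, lift $\Gamma'$ to a closed subgroup of $G_K$. Its product with $H_K$ is open. So it suffices to show that every homomorphism $\rho:\Z_p\to GL_d(L)$ is continuous. The image is $\ell$-divisible for $\ell\ne p$, so all eigenvalues are units. If $p^k\ge d$, the elements of $\rho(p^k\Z_p)$ commute and are diagonalizable over $\bar L$. They are therefore simultaneously diagonalizable, and the image of $\rho$ is bounded. It lies in a profinite group, and every subgroup of finite index in $\Z_p$ is open.

Finally, Bellovin's overconvergence theorem \cite{Be1} says that Fontaine's module of a continuous representation comes from an \'etale $(\varphi,\Gamma)$-module over the overconvergent ring. Hence $V$ is essentially surjective.
\end{proof}

\section{Deformation rings}\label{s4}

\subsection{}
Let $D$ be a $(\varphi,\Gamma)$-module of rank $d$ over $L$. Let $\Def_D$ be the groupoid of its deformations to local Artinian $L$-algebras with residue field $L$. By Schlessinger's theory and \S\ref{obs}, it has a minimal versal ring $R_D$ with tangent space $H^1(\ad D)$. Every noetherian versal ring is a power series ring over $R_D$. We define the {\it excess} of $D$ by
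\begin{equation}\label{excess}
\varepsilon(D)=\dim R_D-h^1(\ad D)+h^2(\ad D)=\dim R_D-h^0(\ad D)-nd^2 .
\end{equation}

\begin{thm}\label{defring}
We have $\varepsilon(D)=0$, and $R_D$ is a complete intersection. If $\mu_p\not\subset K$, then $R_D$ is normal.
\end{thm}

We first relate the excess to the charts. Let $U\subset Y$ be as in Theorem \ref{chart}, and let $x\in U(L)$ be a point with $D_x\simeq D$. The space $Y_L$ is smooth of dimension $\nu$ over $L$. Since $U\to\X_d$ is smooth, the completed local ring of $U_L$ at $x$ is versal. So for some $q$,
\begin{equation}\label{versal}
\widehat\O_{U_L,x}=L[[z_1,\dots,z_\nu]]/(g_1,\dots,g_c)\simeq R_D[[t_1,\dots,t_q]].
\end{equation}
Comparing tangent spaces and using Theorem \ref{chart} c), we find $h^1(\ad D)+q=\nu-c+h^2(\ad D)$. Therefore
\begin{equation}\label{dimformula}
\dim_xU_L=\nu-c+\varepsilon(D).
\end{equation}
In particular $\varepsilon(D)\ge0$, with equality if and only if $g_1,\dots,g_c$ is a regular sequence at $x$. In that case $R_D$ is a complete intersection. By excellence, $R_D$ is normal if and only if $U_L$ is normal at $x$. It also follows that we may prove Theorem \ref{defring} after a finite extension of $L$.

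\begin{lemma}\label{degen}
Suppose that $D$ has a filtration by saturated $(\varphi,\Gamma)$-submodules such that Theorem \ref{defring} holds for $\gr D$. Then it holds for $D$.
\end{lemma}

\begin{proof}
Realize the filtration over $I$ and split it as a filtration of $\Lambda^I_L[\Delta]$-modules. Then $\Phi$ and the elements of $\Gamma$ are block upper triangular. Multiply their $(i,i')$-blocks by $t^{i'-i}$. This defines a $(\varphi,\Gamma)$-module over $L\langle t\rangle$ whose fiber at $0$ is $\gr D$, and whose fiber at any non-zero $t\in\O_L$ is isomorphic to $D$.

Theorem \ref{chart}, applied to this family, gives a morphism from the closed unit disc over $L$ to $U_L$. The locus in $U_L$ where the dimension is at most $\nu-c$ is open, and so is the normal locus. An open subspace which contains the image of $0$ contains the image of some non-zero $t\in\O_L$. We conclude by (\ref{versal}) and (\ref{dimformula}).
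\end{proof}

\subsection{Pure modules}
We need the following theorem of B\"ockle, Iyengar and Pa\v{s}k\=unas \cite{BIP}. Let $\bar\rho:G_K\to GL_d(\F)$ be a continuous representation over a finite field of characteristic $p$, and let $\bar R$ be the reduction modulo $p$ of its framed deformation ring over $W(\F)$. {\it Then $\bar R$ is a complete intersection of dimension $(n+1)d^2$, and it is normal if $\mu_p\not\subset K$.}

\begin{lemma}\label{pure}
Let $D_1,\dots,D_s$ be $(\varphi,\Gamma)$-modules over $L$, each of which becomes \'etale when its Frobenius is multiplied by a suitable element of $L^\times$. Then $\varepsilon(D_i)=0$ for all $i$. If $\mu_p\not\subset K$, then $R_{D_1}\widehat\otimes_L\cdots\widehat\otimes_LR_{D_s}$ is normal.
\end{lemma}

\begin{proof}
Multiplying the Frobenius by a scalar does not change the deformation problem, so we may assume that the $D_i$ are \'etale. Let $D$ be one of them, of rank $d$, and put $V=V(D)$.

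A deformation of $D$ to $B$ is the same as a $(\varphi,\Gamma)$-module $D_B$ over $L$ of rank $d\dim_LB$, with an action of $B$ and an isomorphism $D_B/\mm_BD_B\simeq D$. Indeed, lifting a basis of $D$ gives a surjection $(B\otimes_L\RR_{L,K})^d\to D_B$, and the ranks agree. Such a $D_B$ is a successive extension of copies of $D$, so it is \'etale. Deformations of $V$ have the same description. By Proposition \ref{etale}, $\Def_D\simeq\Def_V$. Thus the framed deformation ring $R_V^\square$ of $V$ over $L$ is a power series ring over $R_D$ in $d^2-h^0(\ad D)$ variables.

Write $L=\F((\varpi))$. Choose a basis of a stable lattice in $V$, and let $\bar\rho$ be the reduction. Then $V$ defines a maximal ideal of $\bar R[[\varpi]][1/\varpi]$ with residue field $L$, and $R_V^\square$ is the completion at this ideal. This is the argument of \cite[\S2.3]{Ki}: by compactness, a continuous lift of $V$ to $B$ takes values in a finite local $\O_L$-subalgebra of $B$ with residue field $\F$, and so it comes from a unique homomorphism from $\bar R$. Since $\bar R[[\varpi]]$ is equidimensional and catenary, $\dim R_V^\square=\dim\bar R=(n+1)d^2$. By (\ref{excess}), $\varepsilon(D)=0$.

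Suppose that $\mu_p\not\subset K$. Each of the rings $\bar R_1,\dots,\bar R_s$ is a normal complete intersection over the perfect field $\F$. Equivalently, its Jacobian ideal defines a subset of codimension at least two. The same then holds for their completed tensor product $\bar R'$ over $\F$. The completed tensor product of the rings $R^\square_{V(D_i)}$ is a completed local ring of the excellent normal ring $\bar R'[[\varpi]][1/\varpi]$. So it is normal, and the last assertion follows.
\end{proof}

\subsection{Direct sums}
Let $D=D_1\oplus\cdots\oplus D_s$ be any decomposition, and put
$$
R'=R_{D_1}\widehat\otimes_L\cdots\widehat\otimes_LR_{D_s},\qquad e=\sum_{i\ne i'}h^1(D_i^\vee\otimes D_{i'}).
$$

\begin{lemma}\label{sum}
There are $x_1,\dots,x_e$ in the maximal ideal of $R_D$ such that $R_D/(x_1,\dots,x_e)\simeq R'$.
\end{lemma}

\begin{proof}
The direct sum of the versal deformations of the $D_i$ is induced by a homomorphism $R_D\to R'$. The map on tangent spaces is the inclusion of $\bigoplus H^1(\ad D_i)$ in $H^1(\ad D)$, which has codimension $e$. So $R_D\to R'$ is surjective. We can choose $x_1,\dots,x_e$ in its kernel such that $A=R_D/(x_1,\dots,x_e)\to R'$ is bijective on cotangent spaces. Let $\bfr\subset\mm_A^2$ be the kernel of this map, and suppose that $\bfr\neq0$.

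By Krull's theorem there is $k\ge2$ with $\bfr\not\subset\mm_A\bfr+\mm_A^k$. Choose an ideal $\bfr'$ which contains $\mm_A\bfr+\mm_A^k$ and has colength one in $\bfr+\mm_A^k$. Then
$$
B=A/\bfr'\longrightarrow B_0=R'/\mm_{R'}^k
$$
is a small extension whose kernel is non-zero and lies in $\mm_B^2$. The direct sum over $B_0$ lifts to $B$ as a deformation of $D$, because $B$ is a quotient of $R_D$. Its obstruction class is the sum of the obstruction classes of the summands, and $\bigoplus H^2(\ad D_i)$ injects into $H^2(\ad D)$. Hence every summand lifts to $B$.

By versality, $R'\to B_0$ then lifts to $R'\to B$. This lift is surjective, since it is so on cotangent spaces, and it kills $\mm_{R'}^k$. So the length of $B$ is at most that of $B_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{defring}]
After enlarging $L$, the module $D$ has a filtration whose quotients remain irreducible over all finite extensions. By Lemma \ref{degen} we may assume that $D$ is the direct sum of these quotients. They are pure by Lemma \ref{irr} a). Collect those of equal slope, to obtain $D=D_1\oplus\cdots\oplus D_s$ with $D_i$ pure of pairwise different slopes. Enlarge $L$ again so that these slopes lie in its value group. Then Lemma \ref{pure} applies to the $D_i$.

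By Lemma \ref{irr} c), $h^2(\ad D)=\sum h^2(\ad D_i)$. By the definition of $e$, $h^1(\ad D)=e+\sum h^1(\ad D_i)$. By Lemma \ref{sum}, $\dim R_D\le e+\sum\dim R_{D_i}$. Together these give
$$
0\le\varepsilon(D)\le\sum_i\varepsilon(D_i)=0 .
$$
Thus $R_D$ is a complete intersection of dimension $e+\dim R'$, and $x_1,\dots,x_e$ is a regular sequence. If $\mu_p\not\subset K$, the quotient $R'$ is normal, and hence so is $R_D$ by \cite[5.12.7]{EGA}.
\end{proof}

\begin{Remark}
{\rm The analogue of Lemma \ref{irr} is false in characteristic zero, where multiplication by $t$ gives non-zero maps between modules of rank one with different slopes. So this argument does not reprove the dimension estimates of \cite{Mi}.}
\end{Remark}

\section{Flatness and lifting}\label{s5}

\subsection{}
We now prove parts (ii) and (iii) of Theorem \ref{main}. The properties in question are local for the smooth topology, so it is enough to check them at the classical points of the charts $U\subset Y=\Spa Q$ of Theorem \ref{chart}.

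The rigid space $U_{\Q_p}$ is smooth over the stack of \cite{EGH}. By the main theorem of \cite{Mi}, that stack is a normal local complete intersection of pure dimension $nd^2$. Flatness over $\Z_p$ is automatic there.

Let $\mm\subset Q$ be a maximal ideal which defines a point of $U$ whose residue field $L=\F((\varpi))$ has characteristic $p$. Let $x\in U(L)$ be the corresponding point of $U_L$. The space $Y_L$ is the punctured open unit disc over $Y_{\F_p}\otimes_{\F_p}\F$. Hence
$$
(Q/p)_\mm\longrightarrow\widehat\O_{Y_L,x}
$$
is faithfully flat. By Theorem \ref{defring} and (\ref{dimformula}), the sequence $g_1,\dots,g_c$ is regular in the target. It is therefore regular in the source.

The ring $Q$ is regular and flat over $\Z_p$, being smooth over $\O_m$. So $p,g_1,\dots,g_c$ is a regular sequence in the regular local ring $Q_\mm$, and so is every permutation of it. Consequently $Q_\mm/(g)$ is a complete intersection in which $p$ is not a zero divisor.

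For the dimension, consider the fiber of $U_L\to\X_d\times\Spa L$ over $D_x$. It is smooth. Its tangent space at $x$ is an extension of the kernel of the surjection $T_xU_L\to H^1(\ad D_x)$ by $H^0(\ad D_x)$. In the notation of (\ref{versal}), the fiber thus has dimension $q+h^0(\ad D_x)$. The dimension of $\X_d\times\Spa L$ at $D_x$ is therefore
$$
\dim R_{D_x}-h^0(\ad D_x)=nd^2 .
$$
This proves (ii).

If $\mu_p\not\subset K$, then $\widehat\O_{U_L,x}$ is normal by Theorem \ref{defring}. By faithfully flat descent, $Q_\mm/(p,g)$ is normal. Since $p$ is not a zero divisor in $Q_\mm/(g)$, this ring is normal as well. This proves (iii). \qed

\subsection{}
To prove Corollary \ref{lift}, apply Theorem \ref{chart} with $R=L$. We obtain a point of $U$ with residue field $L$ at which the family specializes to $D$. Let $\Spa A\subset U$ be an affinoid neighborhood of this point, and let $\mathfrak q$ be a minimal prime of $A$ contained in its maximal ideal. Since $A$ is flat over $\Z_p$, we have $p\notin\mathfrak q$. The family over $A/\mathfrak q$ is the required lift. As $A/\mathfrak q$ is Jacobson, this family has fibers over finite extensions of $\Q_p$. \qed

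\begin{Remark}
{\rm Let $\mu$ be the group of roots of unity of $p$-power order in $K$. By local class field theory, the ring $R_D$ of the trivial module of rank one is $L[\mu][[t_1,\dots,t_{n+1}]]$. If $\mu\ne1$ it is not reduced. So the boundary of $\X_1$ is not normal when $\mu_p\subset K$.}
\end{Remark}

\end{document}
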